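# The optimal Sobolev smoothing of the Boltzmann gain term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gain term of the cutoff Boltzmann operator is known to gain $(d-1)/2$ derivatives on $L^2$ data. We prove that it gains $d/2$ derivatives, and that $d/2$ is optimal. This holds in every dimension $d\ge3$, for Maxwell molecules, hard potentials and hard spheres with any bounded angular kernel. For the three-dimensional kernel $|v-v_*|^\gamma\cos\theta$, $\gamma\ge 0$, we also determine all exponents, endpoints included, for which the gain term maps $L^p\times L^q$ into $\dot H^s$. This extends a theorem of J.-C. Jiang and corrects part of its stated range.

## 1. Introduction

Let $d\sigma$ be the uniform probability measure on $S^{d-1}$. The gain term is
$$
Q^\beta_\gamma(f,g)(v)=\int_{\mathbb R^d}\int_{S^{d-1}}|v-v_*|^\gamma\,\beta\Big(\sigma\cdot\frac{v-v_*}{|v-v_*|}\Big)f(v')g(v_*')\,d\sigma\,dv_*,
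$$
where $v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. When $d=3$ and $\beta=1$ we write $Q_\gamma$. This operator is symmetric in $f$ and $g$, and $\pi Q_\gamma$ is the gain term with kernel $|v-v_*|^\gamma\cos\theta$, $\omega\in S^2_+$, studied in [J]. Hard spheres correspond to $\gamma=1$. Throughout,
$$a=1/p,\qquad b=1/q,\qquad \|f\|_{L^p_k}=\|\langle v\rangle^kf\|_p .$$

### Previous results

Lions [Li] proved that the gain term maps $L^2\times L^1$ into $H^{(d-1)/2}$ when the kernel is smooth and truncated in both relative velocity and angle; see also Wennberg [W]. Bouchut and Desvillettes [BD] and Lu [Lu] obtained the same gain on $L^2$ data for untruncated kernels. For square-integrable angular kernels, the estimate of [BD] is
$$
\|Q^\beta_\gamma(f,f)\|_{\dot H^{(d-1)/2}}\lesssim\|f\|_{L^2_{1+\gamma}}^2. \tag{1}
$$
Mouhot and Villani [MV] extended these results to weighted Sobolev spaces. To my knowledge, $(d-1)/2$ is the largest gain of derivatives in the literature.

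The main theorem of Jiang [J] states that, for $0\le\gamma\le1$ and $a+b=3/2$,
$$
\|Q_\gamma(f,g)\|_{\dot H^\gamma}\lesssim\|f\|_p\|g\|_q,\qquad
\|Q_\gamma(f,g)\|_{H^\gamma}\lesssim\|f\|_{L^p_\gamma}\|g\|_{L^q_\gamma}. \tag{2}
$$
He, Jiang, Kuo and Liang [HJKL] quote (2) as the sharp regularizing estimate. They develop $L^r$ analogues, with at most $\gamma$ derivatives. Estimates between Lebesgue spaces are also given in [ACG, AG, AL]. Some cases $s\le0$ of Theorem B below follow from these Lebesgue estimates.

### New results

**Theorem A.** *Let $d\ge3$, $0\le\gamma\le1$ and $\beta\in L^\infty$. Then*
$$
\|Q^\beta_\gamma(f,g)\|_{\dot H^{d/2}}\le C_{d,\gamma}\|\beta\|_\infty\Big(\big\||v|^\gamma f\big\|_2\|g\|_2+\|f\|_2\big\||v|^\gamma g\big\|_2\Big).
$$
*If $\int\beta(\sigma_1)\,d\sigma\ne0$ and $s>d/2$, then $\|Q_\gamma^\beta(f,g)\|_{H^s}$ is unbounded even on smooth functions with $0\le f,g\le e^{-|v|^2}$.*

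For bounded angular kernels, this improves (1) by half a derivative and requires one moment less.

**Theorem B.** *Let $d=3$, $\gamma\ge0$, $s\in\mathbb R$ and $1\le p,q\le\infty$. By symmetry assume $a\le b$. The estimate*
$$
\|Q_\gamma(f,g)\|_{\dot H^s}\le C\|f\|_p\|g\|_q \tag{3}
$$
*holds if and only if*
$$
s=\gamma+\tfrac92-3(a+b), \tag{4}
$$
$$
\gamma\le1,\qquad \gamma\le 2a+b-\tfrac32,\qquad \gamma<3a-1, \tag{5}
$$
*and*
$$
a\ge\tfrac12\ \text{ if } b=1,\qquad\quad 0<\gamma<1\ \text{ if } a=b=1. \tag{6}
$$

Thus for $0\le\gamma\le1$ the largest Sobolev exponent available without weights is $\frac32-\gamma$. It is attained at $p=q=6/(3+2\gamma)$. For example,
$$
\|Q_0(f,g)\|_{\dot H^{3/2}}\lesssim\|f\|_2\|g\|_2,\qquad \|Q_1(f,g)\|_{\dot H^{1/2}}\lesssim\|f\|_{6/5}\|g\|_{6/5}.
$$

When weights are allowed, the optimal exponent is as follows.

**Theorem C.** *Let $d=3$, $0\le\gamma\le1$, $\frac12\le a\le b<1$, and*
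$$s_*=\min\{\gamma+\tfrac92-3(a+b),\ 3-a-2b\}.$$
*Then $\|Q_\gamma(f,g)\|_{\dot H^{s_*}}\lesssim\|f\|_{L^p_\gamma}\|g\|_{L^q_\gamma}$. If $s>s_*$, then $Q_\gamma$ is not bounded from $L^p_k\times L^q_k$ to $H^s$ for any $k$.*

**Corollary D.** *Let $a+b=3/2$. Each estimate in (2) holds if and only if $\gamma\le\min(a,b)$, with strict inequality required when $p=1$ or $q=1$.*

So part of the range stated in [J] must be removed. One case can be checked by hand: formula (11) below gives
$$Q_1(e^{-|x|^2},\delta_0)(z)=e^{-|z|^2}/|z|,$$
which is not in $H^1$. Lemma 2.3 of [J] fails for $\gamma\ge\frac12$, because the operator $\mathbb T$ there sends a positive bump at the origin to a function of size $|x|^{\gamma-2}$ at infinity. Our proofs do not use [J] or [HJKL].

## 2. Conventions

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\|u\|_{\dot H^s}=\||\xi|^s\hat u\|_2$. The *spectrum* of $u$ is the support of $\hat u$. Delta functions are interpreted by the coarea formula.

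Estimates are stated for bounded, rapidly decreasing $f,g$. The Fourier transform of the gain term depends continuously, in the uniform norm, on $f,g\in L^1_\gamma$. By Fatou's lemma it is therefore equivalent to test on Schwartz functions, and an input measured in $L^1$ may be a Dirac mass. "Interpolation" means complex interpolation of bilinear maps, with $\dot H^s$ viewed as a weighted $L^2$ space on the Fourier side.

Fix a radial $\chi\in C_c^\infty$ with $\chi=1$ on $\{|\xi|\le1\}$ and $\chi=0$ on $\{|\xi|\ge2\}$. For $\lambda>0$ put $S_\lambda=\chi(D/\lambda)$ and $P_\lambda=S_\lambda-S_{\lambda/2}$. We use Bernstein's inequality, Sobolev embeddings, and the Littlewood–Paley inequality
$$
\sum_{\lambda\in2^{\mathbb Z}}\|P_\lambda g\|_q^2\lesssim\|g\|_q^2,\qquad 1<q\le2. \tag{7}
$$

For $d=3$, let $\mu_{x,y}$ be the uniform probability measure on the sphere with diameter $[x,y]$. The pre-post collisional change of variables gives
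$$
Q_\gamma(f,g)=\iint f(x)g(y)|x-y|^\gamma\mu_{x,y}\,dx\,dy,\qquad |x-y|\,\mu_{x,y}=\tfrac1\pi\,\delta\big((x-z)\cdot(y-z)\big)\,dz. \tag{8}
$$
The first formula holds for general $d$ and $\beta$ if $\mu_{x,y}$ is given the density $\beta$. For $d=3$ and $\beta=1$,
$$
\hat\mu_{x,y}(\xi)=e^{-i\xi\cdot(x+y)/2}\,\frac{\sin(|\xi||x-y|/2)}{|\xi||x-y|/2}. \tag{9}
$$
Integrating first in $x+y$ shows that the spectrum of $Q_\gamma(f,g)$ lies in the closure of the sum of the spectra of $f$ and $g$. The same holds with other functions of $x-y$ in place of $|x-y|^\gamma$.

## 3. Proof of Theorem A

The following use of the Cauchy–Schwarz inequality is modelled on Foschi's proof of the $L^4$ Strichartz inequality [F].

**Lemma 1.** *Let $F_1,F_2,F_3\ge0$, with $F_2=0$ on $\{|\zeta|<\lambda\}$. Assume either that $d=3$ and $t\in\mathbb R$, or that $d\ge3$, $t=0$ and $F_3=0$ on $\{|\xi|>3\lambda\}$. Then*
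$$
\iint F_1(\eta)F_2(\zeta)F_3(\eta+\zeta)\,\delta(\eta\cdot\zeta-t)\,d\eta\,d\zeta\le C_d\,\lambda^{d/2-2}\|F_1\|_2\|F_2\|_2\|F_3\|_2 .
$$

*Proof.* Put $I(\eta)=\int F_2(\zeta)F_3(\eta+\zeta)\delta(\eta\cdot\zeta-t)\,d\zeta$. It suffices to bound $\|I\|_2$. By Cauchy–Schwarz,
$$
I(\eta)^2\le\int F_2(\zeta)^2\delta(\eta\cdot\zeta-t)\,d\zeta\ \int F_3(\xi)^2\delta(\eta\cdot(\xi-\eta)-t)\,d\xi .
$$
Hence $\|I\|_2^2\le\iint F_2(\zeta)^2F_3(\xi)^2J(\zeta,\xi)\,d\zeta\,d\xi$, where
$$
J(\zeta,\xi)=\int\delta(\eta\cdot\zeta-t)\,\delta(\eta\cdot(\xi-\eta)-t)\,d\eta .
$$
The change of order is legitimate because the $\eta$-gradients $\zeta$ and $\xi-2\eta$ are independent outside a null subset of the constraint manifold.

On the hyperplane $\eta\cdot\zeta=t$, the argument of the second delta function has the form $\rho-|\eta-\eta_0|^2$, with $\eta_0$ in that hyperplane. So $J=0$ if $\rho<0$, and
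$$J=\frac{|S^{d-2}|\,\rho^{(d-3)/2}}{2|\zeta|}\quad\text{if }\rho>0.$$
For $d=3$ this equals $\pi/|\zeta|$. For $t=0$ we have $\rho\le|\xi|^2/4$. In both cases $J\lesssim\lambda^{d-4}$ on the relevant supports. ∎

**The case $\gamma=0$.** Bobylev's identity [B] reads
$$
\widehat{Q^\beta_0(f,g)}(\xi)=\int\hat f\Big(\frac{\xi+|\xi|\sigma}2\Big)\hat g\Big(\frac{\xi-|\xi|\sigma}2\Big)\beta\Big(\sigma\cdot\frac\xi{|\xi|}\Big)d\sigma .
$$
The image of $d\sigma$ under $\sigma\mapsto\eta=(\xi+|\xi|\sigma)/2$ is $c_d|\xi|^{2-d}\delta(\eta\cdot(\xi-\eta))\,d\eta$. Thus, for $H\ge0$,
$$
\int|\xi|^{d/2}\big|\widehat{Q_0^\beta(f,g)}\big|H\,d\xi\lesssim\|\beta\|_\infty\iint|\hat f(\eta)||\hat g(\zeta)|\,\frac{H(\eta+\zeta)}{|\eta+\zeta|^{d/2-2}}\,\delta(\eta\cdot\zeta)\,d\eta\,d\zeta .
$$
By symmetry it suffices to treat the region $|\eta|\le|\zeta|$. If also $\lambda\le|\zeta|<2\lambda$, the orthogonality of $\eta$ and $\zeta$ gives $\lambda\le|\eta+\zeta|\le3\lambda$. By Lemma 1, the integral over this region is at most
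$$
C\sum_{\lambda\in2^{\mathbb Z}}\|\hat f\|_2\,\|\hat g\,1_{\lambda\le|\zeta|<2\lambda}\|_2\,\|H1_{\lambda\le|\xi|\le3\lambda}\|_2\lesssim\|f\|_2\|g\|_2\|H\|_2 .
$$
This proves the estimate for $\gamma=0$. The case $0<\gamma\le1$ follows from the next lemma.

**Lemma 2.** *Let $a+b\ge1$ and $0<\nu\le1$. If $\|Q^\beta_{\gamma_0}(f,g)\|_{\dot H^s}\lesssim\|f\|_p\|g\|_q$, then*
$$
\|Q^\beta_{\gamma_0+\nu}(f,g)\|_{\dot H^s}\lesssim\big\||x|^\nu f\big\|_p\|g\|_q+\|f\|_p\big\||x|^\nu g\big\|_q .
$$

*Proof.* In (8), write $|x-y|^\nu=|x|^\nu+|y|^\nu+E(x,y)$. The first two terms are covered by the hypothesis.

Let $f_j,g_j$ be the restrictions of $f,g$ to $A_j=\{2^j\le|x|<2^{j+1}\}$. Modulations preserve Lebesgue norms. So, by Fourier inversion, inserting a factor $K(x,y)$ in (8) costs at most $C\|\hat K\|_1$. We claim that on $A_j\times A_k$ the function $E$ agrees with some $K$ satisfying
$$\|\hat K\|_1\lesssim2^{\nu\min(j,k)}.$$

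If $|j-k|\le2$, this follows by scaling from the fact that $|x|^\nu\chi(x)$ has an integrable Fourier transform. If $j\le k-3$, the term $|x|^\nu$ is treated in the same way. In the variables $2^{-j}x$ and $2^{-k}y$, the remaining term $|x-y|^\nu-|y|^\nu$ is smooth on a fixed neighbourhood of $A_0\times A_0$. There it is $O(2^{\nu k}2^{j-k})=O(2^{\nu j})$ together with each derivative, so a smooth cutoff gives the claim. The case $k\le j-3$ is symmetric.

Since $a+b\ge1$, Young's inequality for sequences bounds the contribution of $E$ by
$$
\sum_{j,k}2^{-\nu|j-k|/2}\big(2^{\nu j/2}\|f_j\|_p\big)\big(2^{\nu k/2}\|g_k\|_q\big)\lesssim\big\||x|^{\nu/2}f\big\|_p\big\||x|^{\nu/2}g\big\|_q .
$$
To finish, use $\||x|^{\nu/2}f\|_p^2\le\|f\|_p\||x|^\nu f\|_p$ and the same inequality for $g$. ∎

**Optimality.** Let $f=e^{-\alpha|v|^2}$ with $\alpha=1-i\lambda$, and let $\lambda\to\infty$. Conservation of energy gives $f(v')f(v'_*)=f(v)f(v_*)$. Hence
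$$Q^\beta_\gamma(f,f)=\bar\beta\,f\cdot(f*|\cdot|^\gamma),\qquad \bar\beta=\int\beta(\sigma_1)\,d\sigma.$$
Uniformly in $v$,
$$
f*|\cdot|^\gamma=(\pi/\alpha)^{d/2}\big(|v|^\gamma+o(1)\big). \tag{10}
$$
For $\gamma=0$ this is exact. For $0<\gamma\le1$, use $|v|^\gamma=c\int(1-\cos v\cdot k)|k|^{-d-\gamma}dk$. The error term in (10) is then at most
$$c\int|1-e^{-|k|^2/(4\alpha)}|\,|k|^{-d-\gamma}dk=O(\lambda^{-\gamma/2}).$$

Test against $h=\psi(v)e^{-i\lambda|v|^2}$, where $0\le\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ is nonzero. By (10), $|\int Q^\beta_\gamma(f,f)h|\gtrsim\lambda^{-d/2}$. Non-stationary phase gives $\hat h=O(\lambda^{-N})$ on $|\xi|\le c\lambda$, so $\|h\|_{H^{-s}}\lesssim\lambda^{-s}$. Therefore
$$\|Q^\beta_\gamma(f,f)\|_{H^s}\gtrsim\lambda^{s-d/2}.$$
Finally, $f$ is a fixed linear combination of $e^{-|v|^2}$, $\frac12e^{-|v|^2}(1+\cos\lambda|v|^2)$ and $\frac12e^{-|v|^2}(1+\sin\lambda|v|^2)$. Bilinearity completes the proof of Theorem A. ∎

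From now on $d=3$ and $\beta=1$.

## 4. Estimates when one input is a Dirac mass

Put $Lf=Q_1(f,\delta_0)$, so that $Q_\gamma(f,\delta_0)=L(|x|^{\gamma-1}f)$. By (8),
$$
Lf(z)=\frac1{\pi|z|}\,\mathcal Rf\Big(\frac z{|z|},|z|\Big),\qquad \mathcal Rf(\omega,r)=\int_{x\cdot\omega=r}f . \tag{11}
$$
This is the Radon transform representation used in [W]. By Minkowski's inequality and translation invariance, bounds for $g=\delta_0$ give bounds for $g\in L^1$. Let $\phi(x)=e^{-|x|^2/2}$.

**Lemma 3.**

(i) $\|Lf\|_2=c\|f\|_{\dot H^{-1}}$.

(ii) *For $\lambda\ge1$,* $\ \|1_{|\xi|\ge\lambda}\,\widehat{L(\phi f)}\|_2\lesssim\lambda^{-1/2}\|f\|_2$.

(iii) *Let $0\le\gamma\le1$, $\frac12\le a<1$ and $s=\gamma+\frac32-3a$. If $|s|<\frac12$ and $s\le1-a$, then*
$$\|L(|x|^{\gamma-1}f)\|_{\dot H^s}\lesssim\|f\|_p .$$

*Proof.* (i) By (11), $\|Lf\|_2^2$ is a constant multiple of $\|\mathcal Rf\|_{L^2(S^2\times\mathbb R)}^2$. Apply the Fourier slice theorem.

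(ii) Let $h$ be a Schwartz function with spectrum in $|\xi|\ge\lambda$, and put $U(t)=|D|^{-1}\sin(t|D|)h$. By (9),
$$\int L(\phi f)\,h=2\int\phi(x)f(x)\,U(|x|/2,x/2)\,dx .$$
We have $\|U(t)\|_2\le\lambda^{-1}\|h\|_2$ and $\|\partial_tU(t)\|_2\le\|h\|_2$. Hence
$$
\int e^{-4|x|^2}|U(|x|,x)|^2dx\le\int\!\!\int_0^\infty\Big|\partial_t\big(e^{-4t^2}|U(t,x)|^2\big)\Big|\,dt\,dx\lesssim\lambda^{-1}\|h\|_2^2 .
$$
Cauchy–Schwarz and duality give (ii).

(iii) For $\operatorname{Re}\alpha\ge0$ put
$$W_\alpha f(\xi)=\int|x|^{\gamma-1}f(x)\,e^{-\alpha(|x||\xi|-x\cdot\xi)}dx .$$
By (9), the Fourier transform of $L(|x|^{\gamma-1}f)$ at $2\xi$ is bounded by
$$(2|\xi|)^{-1}\big(|W_i\bar f(\xi)|+|W_if(-\xi)|\big).$$
By Fatou's lemma it suffices to prove
$$
\int_{S^2}\int_0^\infty\big|k^{s+1/2}\,W_\alpha f(k\omega)\big|^2\frac{dk}k\,d\omega\lesssim\|f\|_p^2 \tag{12}
$$
uniformly for $\alpha=e^{i\vartheta}$, $0<\vartheta<\pi/2$.

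Put $F(t,\omega)=e^{3at}f(e^t\omega)$, so that $\|F\|_{L^p(\mathbb R\times S^2)}=\|f\|_p$. Let $\tilde F(\tau,\omega)$ be its Fourier transform in $t$, and let $w=s+\frac12+i\tau$. Since $0<\operatorname{Re}w<1$, Fubini's theorem gives
$$
\int_0^\infty k^{w-1}W_\alpha f(k\omega)\,dk=\Gamma(w)\alpha^{-w}\int_{S^2}(1-\omega\cdot\omega')^{-w}\tilde F(\tau,\omega')\,d\omega' .
$$
By the Funk–Hecke theorem, the operator on the right multiplies spherical harmonics of degree $\ell$ by
$$
m_\ell(\tau)=2\pi\Gamma(w)\alpha^{-w}\int_{-1}^1(1-u)^{-w}\mathsf P_\ell(u)\,du
=2\pi\,2^{1-w}\alpha^{-w}\,\Gamma(1-w)\frac{\Gamma(\ell+w)}{\Gamma(\ell+2-w)} .
$$
Here $\mathsf P_\ell$ is the Legendre polynomial. The integral is evaluated by Rodrigues' formula and $\ell$ integrations by parts.

We have $|\alpha^{-w}|\le e^{\pi|\tau|/2}$. Stirling's formula gives
$$|\Gamma(1-w)|\lesssim\langle\tau\rangle^{-s}e^{-\pi|\tau|/2},\qquad \Big|\frac{\Gamma(\ell+w)}{\Gamma(\ell+2-w)}\Big|\lesssim(\langle\tau\rangle+\ell)^{2s-1}.$$
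Therefore
$$
|m_\ell(\tau)|\lesssim\langle\tau\rangle^{-s}(\langle\tau\rangle+\ell)^{2s-1}\le\langle\tau\rangle^{-(2-s-2a)}(1+\ell)^{-(2a-1)}\le\langle\tau\rangle^{-(a-1/2)}(1+\ell)^{-(2a-1)} .
$$
The second inequality uses $0\le 2a-1\le1-2s$, and the third uses $\gamma\le1$.

By Plancherel's theorem for the Mellin transform, the left side of (12) is at most
$$C\,\big\|\langle D_t\rangle^{-(a-1/2)}(1-\Delta_{S^2})^{-(a-1/2)}F\big\|_{L^2(\mathbb R\times S^2)}^2 .$$
Apply the Sobolev embedding $L^p(\mathbb R)\subset H^{-(a-1/2)}(\mathbb R)$. Then apply Minkowski's inequality $\|\cdot\|_{L^2_\omega L^p_t}\le\|\cdot\|_{L^p_tL^2_\omega}$, followed by $L^p(S^2)\subset H^{-(2a-1)}(S^2)$. This gives (12). ∎

## 5. Frequency-localized estimates

In this section we do not assume $a\le b$. Let $\mathcal G_R$ be the operator (8) with $|x-y|^\gamma$ replaced by $|x-y|\,\phi((x-y)/R)$, and let $\mathcal G=\mathcal G_1$. Then $\mathcal G$ is symmetric and $\mathcal G(f,\delta_0)=L(\phi f)$. Put
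$$
\kappa(a,b)=\min\big\{2-a,\ \ 3-a-2b,\ \ \tfrac72-3b,\ \ \tfrac{11}2-3a-3b\big\}.
$$

**Proposition 4.** *Let $a,b\in[0,1]$ and $\lambda>0$.*

(i) *If $a+b>1$ and $a>\frac14$, then* $\ \|\mathcal G(f,P_\lambda g)\|_2\lesssim(1+\lambda)^{-\kappa(a,b)}\|f\|_p\|g\|_q$.

(ii) *If $2a+b\ge\frac52$, then* $\ \|Q_1(f,P_\lambda g)\|_2\lesssim\lambda^{-(11/2-3a-3b)}\|f\|_p\|g\|_q$.

The proof needs two lemmas. Write
$$T_n(f,g)(z)=(2\pi)^{-6}\iint n(\eta,\zeta)\hat f(\eta)\hat g(\zeta)e^{iz\cdot(\eta+\zeta)}d\eta\,d\zeta,\qquad A=|\eta|^2+|\zeta|^2,\quad B=\eta\cdot\zeta .$$
Suppose that $|n|\le(\lambda^2+B^2)^{-1}1_{|\zeta|\ge\lambda/4}$. Integrating Lemma 1 against $(\lambda^2+t^2)^{-1}dt$ then gives
$$
\|T_n(f,g)\|_2\lesssim\lambda^{-3/2}\|f\|_2\|g\|_2 . \tag{13}
$$

**Lemma 5.** *We have $\mathcal G=T_m$ with $m=M(A,B)$. For $A\ge1$ and $|B|\le A$,*
$$|\partial_A^j\partial_B^kM|\le C_{jk}\,A^{-j-k/2}(A+B^2)^{-1}.$$

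*Proof.* By (8),
$$\mathcal G(f,g)(z)=\frac1\pi\iint f(z+u)g(z+v)\,e^{-(|u|^2+|v|^2)/2}\,\delta(u\cdot v)\,du\,dv.$$
Write $\delta(u\cdot v)=\frac1{2\pi}\int e^{itu\cdot v}dt$, evaluate the Gaussian integral, and substitute $t=\cot\vartheta$. This gives
$$
M=4\pi\int_{\mathbb R}(1+t^2)^{-3/2}e^{-\frac{A+2itB}{2(1+t^2)}}dt=4\pi\int_{-\pi/2}^{\pi/2}|\sin\vartheta|\,e^{-\frac A2\sin^2\vartheta-iB\sin\vartheta\cos\vartheta}\,d\vartheta .
$$
Insert a smooth cutoff supported in $|\vartheta|\le\pi/6$ and equal to $1$ near $0$. The error and its derivatives are $O(e^{-cA})$.

In the main term use the coordinate $r=\sin\vartheta\cos\vartheta$. Then $\sin^2\vartheta=r^2e(r)$, with $e$ smooth and $e\ge1$. After applying $\partial_A^j\partial_B^k$ and setting $r=\rho/\sqrt A$, the main term becomes
$$A^{-1-j-k/2}\int|\rho|\,\Psi_A(\rho)\,e^{-i\rho B/\sqrt A}\,d\rho,$$
where $\{\Psi_A\}_{A\ge1}$ is bounded in the Schwartz class. The function $|\rho|\Psi_A$ and its second derivative are measures of uniformly bounded mass. Hence the integral is $O((1+B^2/A)^{-1})$. ∎

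**Lemma 6.** *If $\lambda\ge10^4$ and $\mu\ge\lambda^{1/2}$, then*
$$\|\mathcal G(S_\mu f,P_\lambda g)\|_2\lesssim\mu\lambda^{-5/2}\|f\|_\infty\|g\|_2 .$$

*Proof.* *Step 1: a localization principle.* Let $0<\theta\le1$, and let $X$ range over the six vector fields
$$\theta^{-1}\partial_{\eta_1},\quad \theta^{-1}\partial_{\eta_2},\quad \partial_{\eta_3},\quad \theta^{-1}\partial_{\zeta_1},\quad \theta^{-1}\partial_{\zeta_2},\quad \partial_{\zeta_3}.$$
Suppose $n$ is supported in $|\zeta|\ge\lambda/4$ and $|X_1\cdots X_Nn|\lesssim(\lambda^2+B^2)^{-1}$ for $0\le N\le8$. We claim that
$$
\|T_n(f,g)\|_2\lesssim\theta\lambda^{-3/2}\|f\|_\infty\|g\|_2 . \tag{14}
$$

Write $T_n(f,g)(z)=\langle K,f(z+\cdot)\otimes g(z+\cdot)\rangle$ with a tempered distribution $K(u,v)$. Put $\Lambda=\operatorname{diag}(\theta,\theta,1)$ and $Y=(\Lambda^{-1}u,\Lambda^{-1}v)\in\mathbb R^6$. The kernel $\langle Y\rangle^8K$ has symbol $(1-\sum X^2)^4n$, so its operator satisfies (13).

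Take a smooth, compactly supported partition of unity $\sum_{j\in\mathbb Z^6}\psi(Y-j)=1$. The Fourier transform of $\psi(Y-j)\langle Y\rangle^{-8}$ has $L^1$ norm $O(\langle j\rangle^{-8})$. Multiplying a kernel by a character only modulates the inputs and the output. Hence the operator $T^j$ with kernel $\psi(Y-j)K$ maps $L^2\times L^2$ to $L^2$ with norm $O(\langle j\rangle^{-8}\lambda^{-3/2})$.

Tile $\mathbb R^3$ by translates $I$ of $\Lambda[0,1)^3$, and write $j=(j',j'')$. On $I$, the function $T^j(f,g)$ depends only on $f$ in $I^*+\Lambda j'$ and on $g$ in $I^*+\Lambda j''$, where $I^*$ is a fixed dilate of $I$. Since $|I^*|\sim\theta^2$,
$$\|T^j(f,g)\|_{L^2(I)}\lesssim\langle j\rangle^{-8}\lambda^{-3/2}\,\theta\|f\|_\infty\|g\|_{L^2(I^*+\Lambda j'')} .$$
Sum the squares over $I$, and then sum over $j$. This proves (14).

*Step 2: the case $\mu>\lambda/100$.* Take $\theta=1$, and let $n$ be $m$ times the symbol of $P_\lambda$ in the variable $\zeta$. Every derivative of positive order of $A$ or $B$ is $O(A^{1/2})$. By Lemma 5, each differentiation of $M$ gains at least a factor $A^{-1/2}$. By the chain rule, (14) applies, and it gives the assertion.

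*Step 3: the case $\mu\le\lambda/100$.* Split $P_\lambda g=\sum g_\nu$ by a smooth partition of unity in frequency. Here $g_\nu$ has spectrum in a ball of radius $\mu$ about $\zeta_\nu\in\mu\mathbb Z^3$, with $|\zeta_\nu|\sim\lambda$. The spectra of the functions $\mathcal G(S_\mu f,g_\nu)$ have bounded overlap, and $\sum\|g_\nu\|_2^2\lesssim\|g\|_2^2$. So it suffices to treat one $\nu$.

Rotate $\zeta_\nu$ to the direction $e_3$, and take
$$\theta=\mu/\lambda,\qquad n=m\,\chi(\eta/\mu)\,\chi((\zeta-\zeta_\nu)/\mu).$$
On the support of $n$ we have $A\sim\lambda^2$ and $\eta_1,\eta_2,\zeta_1,\zeta_2=O(\theta\lambda)$. So the first $X$-derivatives of $A$ and $B$ are $O(\lambda)$. The second ones are $O(\theta^{-2})=O(\lambda)$, and the higher ones vanish. The $X$-derivatives of the cutoffs are bounded, because $\theta\mu\ge1$. Lemma 5 and the chain rule show that (14) applies, and $\theta\lambda^{-3/2}=\mu\lambda^{-5/2}$. ∎

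*Proof of Proposition 4.* For $2\le r\le\infty$ and $\mu>0$ we have
$$
\|\mathcal G(f,g)\|_2\lesssim\|f\|_r\|g\|_1,\qquad \|\mathcal G(P_\mu f,g)\|_2\lesssim\mu^{-1}\|P_\mu f\|_r\|g\|_1 . \tag{15}
$$
Both follow from Lemma 3(i) and the embedding $L^{6/5}\subset\dot H^{-1}$. For the second, write $P_\mu f=\operatorname{div}V$ with $\|V\|_r\lesssim\mu^{-1}\|P_\mu f\|_r$, and use
$$\|\phi\operatorname{div}V\|_{\dot H^{-1}}\lesssim\|\phi V\|_2+\|\nabla\phi\cdot V\|_{6/5}\lesssim\|V\|_r .$$
By Lemma 3(i), the second estimate in (15) also holds for $Q_1$ when $r=2$.

Next let $T$ be $\mathcal G$ or $Q_1$. We show that
$$
\|T(f,P_\lambda g)\|_2\lesssim\lambda^{-1/4}\|f\|_{4/3}\|g\|_1 . \tag{16}
$$
By Lemma 3(iii) with $\gamma=1$ and $a=\frac34$, $T$ maps $L^{4/3}\times L^1$ to $\dot H^{1/4}$. This handles $T(S_{\lambda/8}f,P_\lambda g)$, whose spectrum lies in $|\xi|\ge\lambda/4$. The remaining pieces of $f$ are $P_\mu f$ with $\mu=\lambda/4,\lambda/2,\dots$. By (15) and Bernstein's inequality, each contributes $O(\mu^{-1/4}\|f\|_{4/3}\|g\|_1)$. Summing gives (16).

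*Proof of (ii).* Interpolate (16) with $\|Q_1(f,P_\lambda g)\|_2\lesssim\lambda^{-1}\|f\|_1\|g\|_2$. This gives (ii) on the line $2a+b=\frac52$. Bernstein's inequality for $P_\lambda g$ gives it for larger $b$.

*Proof of (i).* The first estimate in (15), symmetry and interpolation give $\|\mathcal G(f,g)\|_2\lesssim\|f\|_p\|g\|_{p'}$. Since $q\le p'$, Bernstein's inequality proves (i) for $\lambda\le10^4$.

For $\lambda\ge10^4$, we claim that $\|\mathcal G(f,P_\lambda g)\|_2\lesssim\lambda^{-e}\|f\|_p\|g\|_q$ in the following cases.

| $(a,b)$ | $e$ | Reason |
|---|---|---|
| $(\frac12,\frac12)$ | $\frac32$ | Lemma 5 and (13) |
| $(1,\frac12)$ and $(1,0)$ | $1$ | (15) and symmetry |
| $(\frac34,1)$ | $\frac14$ | (16) |
| $(a,a+\frac12)$ with $\frac14<a\le\frac12$ | $2-3a$ | see below |

For the last row, put $\mu_j=2^j\lambda^{1/2}$, $f^0=S_{\mu_0}f$, and $f^j=P_{\mu_j}f$ for $j\ge1$. Then
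$$
\|\mathcal G(f^j,P_\lambda g)\|_2\lesssim2^j\lambda^{-2}\|f\|_\infty\|g\|_2,\qquad
\|\mathcal G(f^j,P_\lambda g)\|_2\lesssim2^{-j}\lambda^{-1/2}\|f\|_2\|g\|_1 .
$$
The first bound is Lemma 6. The second follows from (15) if $j\ge1$. If $j=0$ it follows from Lemma 3(ii), since the spectrum then lies in $|\xi|\ge\lambda/4$. Interpolating with weight $2a$ on the second bound gives the constant $2^{j(1-4a)}\lambda^{3a-2}$ at $(a,a+\frac12)$. This is summable in $j$ for $a>\frac14$.

Now let $a+b>1$ and $a>\frac14$. There are four cases.

- If $b\le\frac12$, interpolating the first two rows gives $e=2-a$.
- If $\frac12\le b\le\min(a+\frac12,\frac52-2a)$, then $(a,b)$ lies in the convex hull of $(\frac12,\frac12)$, $(1,\frac12)$, $(\frac34,1)$ and the points of the last row. At all these points $e=3-a-2b$, so interpolation gives this exponent.
- If $b>a+\frac12$, Bernstein's inequality and the bound at $(a,a+\frac12)$ give $e=\frac72-3b$.
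- If $b>\frac52-2a$, Bernstein's inequality and the bound at $(a,\frac52-2a)$ give $e=\frac{11}2-3a-3b$.

In each case $e\ge\kappa(a,b)$. ∎

## 6. Sufficiency in Theorem B

Assume $a\le b$ and (4)–(6). Given (4), the conditions (5) are equivalent, in order, to
$$
s\le\tfrac{11}2-3a-3b,\qquad s\le3-a-2b,\qquad s<\tfrac72-3b . \tag{17}
$$
We also have
$$
\tfrac32(a+b)\ge2a+b\ge\tfrac32+\gamma . \tag{18}
$$
So $a+b>1$ unless $a=b=\frac12$ and $\gamma=0$. That case is contained in Theorem A. From now on $a+b>1$, and hence $b>\frac12$. Note also that $a>\frac13$ by (5).

### Case 1: $b=1$

Here $a\ge\frac12$, $s\le1-a$ and $s<\frac12$. By (9),
$$
\|\mu_{x,y}\|_{\dot H^s}=c_s|x-y|^{-s-3/2},\qquad c_s<\infty\iff-\tfrac32<s<-\tfrac12 . \tag{19}
$$
Together with Minkowski's inequality, this proves (3) for $a=1$ and $0<\gamma<1$.

If $a<1$ and $s>-\frac12$, use Lemma 3(iii). In particular, this covers the point $a_0=\frac12+\frac\gamma3$, where $s=0$.

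If $a<1$ and $s\le-\frac12$, then $\gamma<1$. For $\gamma>0$, interpolate between $a_0$ and $1$. For $\gamma=0$, interpolate the bounds $L^2\times L^1\to L^2$ and $L^1\times L^1\to L^1$, and use $L^p\subset\dot H^{3/2-3a}$.

### Case 2: $b<1$ and $s\le0$

Put $a'=a+b-1=\frac12+\frac{\gamma-s}3\in[\frac12,1)$. The pair $(a',1)$ has the same value of $s$ and satisfies (17) and (6). Apply Case 1, and interpolate between $(a',1)$ and $(1,a')$.

### Case 3: $b<1$ and $s>0$

**Step 1: one frequency.** We prove
$$
\|Q_\gamma(f,P_\lambda g)\|_2\lesssim\lambda^{-s}\|f\|_p\|P_\lambda g\|_q . \tag{20}
$$
Since $P_\lambda g=(P_{\lambda/2}+P_\lambda+P_{2\lambda})P_\lambda g$, it suffices to have $\|g\|_q$ on the right. For $\gamma=1$ this is Proposition 4(ii).

Let $\gamma<1$. By scaling we may take $\lambda=1$. We have
$$Q_\gamma=c_\gamma\int_0^\infty R^{\gamma-1}\mathcal G_R\,\frac{dR}R,\qquad \mathcal G_R(f,g)(Rz)=R^4\,\mathcal G\big(f(R\,\cdot),g(R\,\cdot)\big)(z).$$
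So Proposition 4(i) gives
$$
R^{\gamma-1}\|\mathcal G_R(f,P_1g)\|_2\lesssim R^{s}(1+R)^{-\kappa(a,b)}\|f\|_p\|g\|_q . \tag{21}
$$
This holds for every pair with $a+b>1$ and $a>\frac14$, ordered or not, with $s$ defined by (4). Integrating in $R$, we see that
$$
\text{(20) holds for every such pair with } 0<s<\kappa(a,b). \tag{22}
$$

For our pair, the first and third inequalities in (17) are strict, and $3-a-2b<2-a$. So only the case $s=3-a-2b$ remains. In that case $\kappa(a',b')=3-a'-2b'$ for all $(a',b')$ near $(a,b)$. The range $R\le1$ is handled by (21). For $R=2^t\ge1$ we use the summation method of Keel and Tao [KT].

By [KT, Lemma 5.1], we can write $f=\sum_{m\in\mathbb Z}f_m$, where $f_m$ is supported on a set of measure $O(2^m)$, $|f_m|\le c_m2^{-ma}$, and $\|c\|_{\ell^p}\lesssim\|f\|_p$. Decompose $g=\sum g_n$ in the same way, with $\|d\|_{\ell^q}\lesssim\|g\|_q$. Applying (21) at $(a',b')$ gives
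$$
R^{\gamma-1}\|\mathcal G_R(f_m,P_1g_n)\|_2\lesssim c_md_n\,2^{(a'-a)(m-2t)+(b'-b)(n-t)} .
$$
Choose $a'=a\pm\varepsilon$ and $b'=b\pm2\varepsilon$ with the favourable signs. The right side becomes $c_md_n2^{-\varepsilon|m-2t|-\varepsilon|2n-2t|}$. Integrating in $t$ and summing gives at most
$$
C\sum_{m,n}c_md_n2^{-\varepsilon|m-2n|/2}\lesssim\|c\|_{\ell^p}\|d\|_{\ell^{p'}}\lesssim\|f\|_p\|g\|_q,
$$
because $q\le p'$. This proves (20).

**Step 2: summing the frequencies.** By telescoping and symmetry,
$$
Q_\gamma(f,g)=\sum_{\lambda\in2^{\mathbb Z}}Q_\gamma(S_\lambda f,P_\lambda g)+\sum_{\lambda\in2^{\mathbb Z}}Q_\gamma(S_{\lambda/2}\,g,P_\lambda f),
$$
pointwise on the Fourier side for $\xi\ne0$. Each term $u_\lambda$ has spectrum in $|\xi|\le4\lambda$. Since $s>0$, Cauchy–Schwarz gives
$$\Big\|\sum_\lambda u_\lambda\Big\|_{\dot H^s}^2\lesssim\sum_\lambda\lambda^{2s}\|u_\lambda\|_2^2 .$$

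The first sum is therefore bounded by (20) and (7), as $1<q<2$. If $a=b$ or $\gamma=1$, then $1<p<2$, and (20) also holds with $p$ and $q$ exchanged. The second sum is then bounded in the same way.

Suppose finally that $a<b$ and $\gamma<1$. We have
$$3-a-2b<\min\{2-b,\ 3-b-2a\},\qquad \tfrac72-3b<\tfrac72-3a .$$
So (17) gives $s<\kappa(b,a)$. Let $1/\tilde q=b-\varepsilon$ with $\varepsilon>0$ small. Apply (22) to the pair $(b-\varepsilon,a)$, whose scaling exponent is $s+3\varepsilon$. Together with Bernstein's inequality, this gives
$$
\lambda^s\|Q_\gamma(S_{\lambda/2}\,g,P_\lambda f)\|_2\lesssim\lambda^{-3\varepsilon}\|S_{\lambda/2}\,g\|_{\tilde q}\|f\|_p\lesssim\|f\|_p\sum_{\mu\in2^{\mathbb Z},\ \mu\le\lambda}(\mu/\lambda)^{3\varepsilon}\|P_\mu g\|_q .
$$
By Young's inequality and (7), the $\ell^2$ norm in $\lambda$ is $O(\|f\|_p\|g\|_q)$. This completes the proof of (3). ∎

## 7. Necessity in Theorem B

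Assume (3), with $a\le b$. Dilating $f$ and $g$ gives (4). Fix a smooth probability density $\psi$ supported in the unit ball. Below, $c>0$ is a small fixed constant and $\varepsilon\to0$.

**Two small balls.** Let $f=\varepsilon^{-3}\psi((x-2e_3)/\varepsilon)$ and $g=\varepsilon^{-3}\psi(y/\varepsilon)$. By (9),
$$|\xi|\,\widehat{Q_\gamma(f,g)}(\xi)=2^\gamma e^{-i\xi_3}\sin|\xi|+O(\varepsilon+\varepsilon|\xi|).$$
Integrating over $\{c\le\varepsilon|\xi|\le2c,\ |\sin|\xi||\ge\frac12\}$ gives $\|Q_\gamma(f,g)\|_{\dot H^s}\gtrsim\varepsilon^{-s-1/2}$. On the other hand, $\|f\|_p\|g\|_q\sim\varepsilon^{3a+3b-6}$. Hence $s\le\frac{11}2-3a-3b$, that is, $\gamma\le1$.

**A tube and a plate.** Let
$$
f(x)=\varepsilon^{-2}\psi\Big(\frac{x_1}\varepsilon,\frac{x_2}\varepsilon,x_3-3\Big),\qquad g(y)=\varepsilon^{-4}\psi\Big(\frac{y_1}\varepsilon,\frac{y_2}\varepsilon,\frac{y_3}{\varepsilon^2}\Big).
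$$
With $w=x-y$, formula (9) gives
$$
i|\xi|\,\widehat{Q_\gamma(f,g)}(\xi)=\iint f(x)g(y)|w|^{\gamma-1}\big(e^{i\Phi_+}-e^{i\Phi_-}\big)dx\,dy,
$$
where $\Phi_\pm=-\xi\cdot y+\frac12(\pm|\xi||w|-\xi\cdot w)$.

Let $\Omega=\{|\xi_1|,|\xi_2|\le c/\varepsilon,\ c\le\varepsilon^2\xi_3\le2c\}$. For $\xi\in\Omega$, both $\xi$ and $w$ make an angle $O(\varepsilon)$ with $e_3$. Hence $\Phi_+=O(c)$, and the $\Phi_+$ integral has modulus $\gtrsim1$.

Also $|\partial_{x_3}\Phi_-|\ge\xi_3/2$ and $|\partial_{x_3}^2\Phi_-|\lesssim|\xi|$. One integration by parts in $x_3$ shows that the $\Phi_-$ integral is $O(1/|\xi|)$. Since $|\Omega|\sim\varepsilon^{-4}$, we obtain
$$
\big\||\xi|^s\widehat{Q_\gamma(f,g)}\big\|_{L^2(\Omega)}\gtrsim\varepsilon^{-2s},\qquad \|f\|_p\|g\|_q\sim\varepsilon^{2a+4b-6}. \tag{23}
$$
Hence $s\le3-a-2b$, that is, $\gamma\le2a+b-\frac32$.

**Large velocities.** The condition $\gamma<3a-1$ already holds if $a=1$, or if $a=b=\frac12$ and $\gamma=0$. Otherwise $a<1$, and (18) and (4) give $s<\frac32$. So $C_c^\infty\subset\dot H^{-s}$.

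Take $h\in C_c^\infty$ with $h\ge1_{B(0,2)}$, and let $g=\psi$. By Archimedes' theorem, $\mu_{x,y}(B(y,1))=|x-y|^{-2}$ for $|x-y|\ge1$. So for every $f\ge0$ supported in $|x|\ge2$,
$$\int f(x)|x|^{\gamma-2}dx\lesssim\int Q_\gamma(f,g)\,h\lesssim\|f\|_p .$$
Thus $|x|^{\gamma-2}\in L^{p'}(\{|x|\ge2\})$, which means $\gamma<3a-1$.

**The endpoint $b=1$.** Here (3) holds with $g=\delta_0$. If also $a=1$, take $f=\delta_{e_3}$. Then (19) forces $0<\gamma<1$.

To see that $a\ge\frac12$, fix a nonzero $f_0\ge0$ supported in $1\le|x|\le2$. For $R>2$ put
$$f=\sum_{j=1}^NR^{-3aj}f_0(x/R^j),$$
so that $\|f\|_p=N^a\|f_0\|_p$. By (4), $Q_\gamma(f,\delta_0)$ is a sum of $N$ norm-preserving dilates of a fixed nonzero element of $\dot H^s$. These dilates become orthogonal as $R\to\infty$. Hence $N^{1/2}\lesssim N^a$ for all $N$, and $a\ge\frac12$.

This completes the proof of Theorem B. ∎

## 8. Proofs of Theorem C and Corollary D

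*Proof of Theorem C.* Put $\gamma_0=\min\{\gamma,\,2a+b-\frac32\}\in[0,1]$. Since $b<a+\frac12$, we have $\gamma_0<3a-1$. So Theorem B applies to $Q_{\gamma_0}$, with Sobolev exponent $s_*$. If $\gamma_0<\gamma$, apply Lemma 2 with $\nu=\gamma-\gamma_0$. This proves the estimate.

Conversely, suppose $Q_\gamma:L^p_k\times L^q_k\to H^s$ is bounded. Take $f=g=\psi(\cdot/\varepsilon)$ and restrict to frequencies $|\xi|\sim c/\varepsilon$. This gives $s\le\gamma+\frac92-3(a+b)$. The functions in (23) are supported in a fixed ball, and $\Omega$ lies at high frequency. So (23) gives $s\le3-a-2b$. ∎

*Proof of Corollary D.* Let $a\le b$ and $a+b=\frac32$, so that (4) gives $s=\gamma$. Conditions (5) and (6) reduce to $\gamma\le a$ if $a>\frac12$, and to $\gamma<\frac12$ if $a=\frac12$. This settles the homogeneous estimate.

In this range the inhomogeneous estimate also holds. Indeed,
$$|Q_\gamma(f,g)|\lesssim Q_0\big(\langle v\rangle^\gamma|f|,\langle v\rangle^\gamma|g|\big),$$
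and $Q_0$ maps $L^p\times L^q$ to $L^2$ by Theorem B.

For $\gamma>a$, the inhomogeneous estimate fails by (23). In the remaining case $\gamma=a=\frac12$, $b=1$, take $g=\delta_0$ and $f=e^{-|x|^2}$. By (11), $Q_{1/2}(f,\delta_0)\gtrsim|z|^{-1}$ near the origin. This function is not in $L^3$, and hence not in $H^{1/2}$. ∎
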